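\documentclass{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title[Test functions and the $L^1$-Liouville property]{Test functions and the $L^1$-Liouville property under localized geometric conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pessoa, Pigola and Setti proved that a complete manifold is $L^1$-Liouville if its Ricci curvature is asymptotically nonnegative, with a small enough constant, on the half space of a ray. We prove this by one integration by parts against an explicit function, without Green's kernels, mean exit times or boundary value problems. The proof also covers the borderline constant, and an example shows that this constant is optimal. The same method gives their theorems on horoball complements and on warped product cones, the former without the strictly negative upper curvature bound.
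\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold is called $L^1$-Liouville if its nonnegative integrable superharmonic functions are all constant. A.~Grigor'yan \cite{Gr} showed that this happens exactly when the minimal Green's kernel is not integrable, and deduced that every stochastically complete manifold has the property. The converse fails. Counterexamples were found in dimension $2$ by G.P.~Bessa, S.~Pigola and A.G.~Setti \cite{BPS}, and in all dimensions by L.F.~Pessoa, Pigola and Setti \cite{PPS}.\smallskip

The central discovery of \cite{PPS} is that control of the geometry on a suitable portion of the manifold is enough. Their main result of this kind \cite[Section 5.1]{PPS} says that a complete $m$-dimensional manifold is $L^1$-Liouville if, on the half space determined by a ray $\gamma$,
\begin{equation}\label{PPS}
\Ric\geq-\frac{(m-1)B^2}{1+d(\gamma(0),x)^2}
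\end{equation}
with $0\leq B<\sqrt m/(m-1)$. The proof has two parts. First, Grigor'yan's criterion and a comparison of Dirichlet Green's kernels reduce the problem to the divergence of the mean exit times of a family of domains. Second, the exit times of balls centered along $\gamma$ are estimated by solving a Jacobi equation and bounding an iterated integral of its solution. The Green's kernel approach has since been carried over to elliptic operators \cite{GPR} and to graphs \cite{AS}, and Grigor'yan, Pessoa and Setti \cite{GPS} have recently characterized the $L^1$-Liouville property by means of a capacity.\smallskip

The purpose of this note is to show that both parts can be replaced by a short computation. We keep from \cite{PPS} the balls centered along $\gamma$ and the use of the Laplacian comparison theorem. On each ball we write down a compactly supported function $\varphi\geq0$ whose Laplacian is at least $-m$ everywhere and at least a multiple of $\log t$ on a fixed open set, where $t$ is the radius. Testing the inequality $\Delta u\leq0$ with $\varphi$ shows that the integral of $u$ over the ball grows at least like $\log t$ (Theorem \ref{th-half}). The argument includes the value $B=\sqrt m/(m-1)$, and the conclusion is false for every larger $B$ (Example \ref{ex}). We have not found these last two facts in the literature.\smallskip

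Moving the center of a ball to infinity is the device behind the volume estimate of E.~Calabi and S.-T.~Yau; see \cite{Yau}, and \cite[Chapter I]{SY} for a proof that tests the Laplacian comparison with a cut-off function. J.~Cheeger, M.~Gromov and M.~Taylor \cite[Theorem 4.9]{CGT} extended that estimate to quadratically decaying Ricci bounds, and the same borderline constant appears in their work; see also C.~Sormani \cite{So}. Our proof may be read as the Calabi--Yau argument for the measure $u\,d\mathrm{vol}$. The use of test functions to rule out supersolutions is also classical; see, e.g., \cite{MP}.\smallskip

The note is organized as follows.
\begin{itemize}
\item[-] Section \ref{sec-facts} fixes the conventions and states the two textbook facts needed for the main theorem.
\item[-] Section \ref{sec-half} contains the main theorem and its proof.
\item[-] Section \ref{sec-other} obtains the other two localized theorems of \cite{PPS}, on horoball complements and on cones, from a single logarithmic cut-off. It is independent of Section \ref{sec-half}.
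\item[-] Section \ref{sec-ex} gives a family of warped products which shows that the constant is optimal, and which contains stochastically incomplete $L^1$-Liouville manifolds of every dimension.
\end{itemize}
No result of \cite{PPS} is used. The Dirichlet potential theory developed there has its own interest, and we do not revisit it.

\section{Some classical facts}\label{sec-facts}

Manifolds are connected, have no boundary and have dimension $m\geq2$. Integrals are taken with respect to the Riemannian measure, and $B_t(x)$ is the open ball of radius $t$ centered at $x$.

A function $u\in W^{1,2}_{loc}(D)$ is superharmonic on the open set $D$ if
\begin{equation}\label{super}
\int\langle\nabla u,\nabla\varphi\rangle\geq0
\end{equation}
for every Lipschitz $\varphi\geq0$ with compact support in $D$. The Liouville statements below also hold for lower semicontinuous or distributional supersolutions $u\geq 0$, since $\min\{u,1\}$ is then superharmonic in the above sense.\smallskip

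\noindent\textbf{Strong minimum principle} (\cite[Theorem 8.19]{GT}). A nonnegative superharmonic function on a connected open set vanishes identically if it vanishes almost everywhere on some ball.\smallskip

\noindent\textbf{Laplacian comparison} (\cite[Theorem 2.4]{PRS}). Let $M$ be complete and $r=d(y,\cdot)$. Suppose that $\Ric\geq-(m-1)G(r)$ on $B_t(y)$, with $G\in C^0([0,t))$. Let $\sigma\in C^2([0,t))$ be positive on $(0,t)$ and satisfy
\[
\sigma''\geq G\sigma,\qquad\sigma(0)=0,\qquad\sigma'(0)=1,
\]
and set $H=(m-1)\sigma'(r)/\sigma(r)$. Then $\Delta r\leq H$ at the points of $B_t(y)$ where $r$ is smooth, and
\begin{equation}\label{comparison}
-\int\langle\nabla\psi,\nabla r\rangle\leq\int\psi H
\end{equation}
for every Lipschitz $\psi\geq0$ with compact support in $B_t(y)$.\smallskip

The comparison theorem is often stated with $t=+\infty$. Its proof involves only the minimizing segments issuing from $y$, so it applies on a ball without change.

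\section{Asymptotically nonnegative Ricci curvature on a half space}\label{sec-half}

\begin{definition}[\cite{PPS}]
The half space of a unit speed ray $\gamma:[0,+\infty)\to M$ is $M^+=\bigcup_{t>0}B_t(\gamma(t))$.
\end{definition}

These balls increase with $t$, so $M^+$ is open and connected. It does not contain $\gamma(0)$.

\begin{theorem}\label{th-half}
Let $M$ be complete, and let $\gamma$ be a ray such that
\begin{equation}\label{Ric}
\Ric\geq-\frac{m}{m-1}\,\frac1{d(\gamma(0),x)^2}\qquad\text{on }M^+.
\end{equation}
Then every superharmonic function $u\geq0$ on $M^+$ satisfies
\begin{equation}\label{growth}
\int_{B_{t-1}(\gamma(t))}u\;\geq\;\frac{\log(t/3)}{3m}\int_{B_1(\gamma(2))}u\qquad\text{for all }t>3,
\end{equation}
and hence vanishes identically if it is integrable on $M^+$. In particular, $M$ is $L^1$-Liouville whenever \eqref{PPS} holds on $M^+$ with $0\leq B\leq\sqrt m/(m-1)$.
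\end{theorem}

\begin{proof}
Fix $t>3$. On $B_t(\gamma(t))$ set $r=d(\gamma(t),\cdot)$ and $\rho=t-r$. The triangle inequality gives $0<\rho\leq d(\gamma(0),\cdot)$. With $p=1/(m-1)$, assumption \eqref{Ric} therefore yields $\Ric\geq-(m-1)p(p+1)/(t-r)^2$. The function $\sigma(s)=s(1-s/t)^{-p}$ satisfies $\sigma(0)=0$, $\sigma'(0)=1$ and
\[
\frac{\sigma'}{\sigma}=\frac1s+\frac p{t-s},\qquad
\frac{\sigma''}{\sigma}=\frac{p(p+1)}{(t-s)^2}+\frac{2p}{s(t-s)}\geq\frac{p(p+1)}{(t-s)^2}.
\]
Thus \eqref{comparison} holds on $B_t(\gamma(t))$ with
\[
H=\frac{m-1}{r}+\frac1\rho .
\]

Define
\[
\eta(s)=(s-1)_+\log\frac ts,\qquad\varphi=\int_1^{\rho}\eta(s)\,ds .
\]
The functions $\eta(\rho)$ and $\varphi$ are nonnegative and Lipschitz, they vanish outside $D=\{\rho>1\}=B_{t-1}(\gamma(t))$, and $\nabla\varphi=-\eta(\rho)\nabla r$. On $D$ we have $\eta(\rho)\leq\rho\log(t/\rho)\leq t-\rho=r$. Hence $\eta(\rho)H$ is bounded and
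\begin{equation}\label{key}
\eta'(\rho)-\eta(\rho)H=\frac1\rho\log\frac t\rho-\frac{\rho-1}{\rho}-(m-1)\frac{\eta(\rho)}r\;\geq\;\frac1\rho\log\frac t\rho-m .
\end{equation}

For a smooth $v\geq0$, take $\psi=v\,\eta(\rho)$ in \eqref{comparison}. Since $|\nabla r|=1$ almost everywhere, we get
\[
\int_D v\,\bigl(\eta'(\rho)-\eta(\rho)H\bigr)\leq-\int_D\langle\nabla v,\nabla\varphi\rangle .
\]
Both sides are continuous in $v$ for the $W^{1,2}(D)$ norm, and $\bar D$ is a compact subset of $M^+$. By approximation the inequality holds for $v=u$, and then its right hand side is nonpositive by \eqref{super}. In view of \eqref{key},
\[
\int_D\frac u\rho\log\frac t\rho\;\leq\;m\int_Du .
\]
The integrand on the left is nonnegative, and $1<\rho<3$ on $B_1(\gamma(2))$. This proves \eqref{growth}.

If $u\in L^1(M^+)$, letting $t\to+\infty$ shows that $u=0$ on $B_1(\gamma(2))$. By the strong minimum principle $u=0$ on $M^+$, and on all of $M$ if $u$ is nonnegative and superharmonic there. Finally, \eqref{PPS} implies \eqref{Ric} when $B\leq\sqrt m/(m-1)$.
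\end{proof}

\begin{remark}
The function $\eta$ is chosen as follows. The expression $s\log(t/s)$ solves $\eta'-\eta/s=-1$ and vanishes at $s=t$, which absorbs the singularity of $H$ at the center of the ball. Replacing the factor $s$ by $(s-1)_+$ makes the support compact and produces the large positive term in \eqref{key}. That term acts on $u$ itself, and this is why no Green's kernel is needed.
\end{remark}

\section{Horoball complements and warped product cones}\label{sec-other}

In the two remaining situations considered in \cite{PPS} there is an obvious subharmonic function which vanishes on the boundary of the region. It only has to be cut off at infinity.

\begin{proposition}\label{prop-cutoff}
Let $W$ be a nonempty open subset of a possibly incomplete manifold $M$. Suppose that $h,r\in C^2(W)$ satisfy $h>0$, $r\geq1$ and
\begin{itemize}
\item[(i)] $\{x\in W:h\geq\varepsilon,\ r\leq T\}$ is compact for all $\varepsilon,T>0$;
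\item[(ii)] $\Delta h>0$;
\item[(iii)] $2\langle\nabla h,\nabla\log r\rangle+h\,\Delta\log r\leq C$ for some constant $C\geq0$.
\end{itemize}
Then every nonnegative superharmonic $u\in L^1(W)$ vanishes. In particular, $M$ is $L^1$-Liouville.
\end{proposition}

\begin{proof}
For $T>1$ let $\varphi=h\log(T/r)$. By (iii), $\Delta\varphi\geq\log(T/r)\Delta h-C$. For $\varepsilon>0$ the set $\{\varphi\geq\varepsilon\}$ is closed and contained in $\{h\geq\varepsilon/\log T,\ r\leq T\}$, so it is compact by (i).

Fix a smooth convex function $\Theta$ with $\Theta=0$ on $(-\infty,1]$ and $\Theta'=1$ on $[2,+\infty)$. Then $\varphi_\varepsilon=\varepsilon\,\Theta(\varphi/\varepsilon)$ is a nonnegative function in $C^2_c(W)$, and $\Delta\varphi_\varepsilon\geq\Theta'(\varphi/\varepsilon)\Delta\varphi$. By \eqref{super},
\[
0\geq\int_Wu\,\Delta\varphi_\varepsilon\geq\int_Wu\,\Theta'(\varphi/\varepsilon)\log\frac Tr\,\Delta h-C\int_Wu .
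\]
Letting $\varepsilon\searrow0$, monotone convergence gives
\[
\int_{\{r<T\}}u\log\frac Tr\,\Delta h\leq C\int_Wu .
\]
As $T\to+\infty$, (ii) forces $u=0$ on $W$. The last assertion follows from the strong minimum principle.
\end{proof}

\subsection{Ricci curvature bounded below outside a horoball}

Let $(M,g)$ be a Cartan--Hadamard manifold, let $\gamma:\rr\to M$ be a unit speed geodesic, and let $b(x)=\lim_{t\to+\infty}\bigl(d(x,\gamma(t))-t\bigr)$ be its Busemann function. It is classical that $b$ is convex and of class $C^2$, with $|\nabla b|=1$; see \cite{HI}. The next result is proved in \cite[Section 5.2]{PPS} under the additional assumption that the sectional curvature is at most $-A^2<0$ on $\{b\geq R\}$.

\begin{theorem}\label{th-horo}
Let $(M,g)$ be a Cartan--Hadamard manifold with $\Ric\geq-(m-1)B^2$ on $\{b\geq R\}$, for some $B>0$ and $R\in\rr$. If $\tilde g$ is any Riemannian metric on $M$ which agrees with $g$ on $\{b\geq R\}$, then $(M,\tilde g)$ is $L^1$-Liouville.
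\end{theorem}

\begin{proof}
The two metrics agree on $W=\{b>R+3\}$, so we may compute with $g$. The set $W$ is nonempty because $b(\gamma(s))=-s$. On $W$ set
\[
\beta=b-R-3,\qquad h=\frac{\beta^2}{1+\beta},\qquad r=d(o,\cdot),\quad\text{where }o=\gamma(-R).
\]
Then $r$ is smooth and $r\geq b-R=\beta+3$, so $0<h\leq r$. The sets in (i) are closed and bounded in $(M,g)$, hence compact. Moreover $|\nabla h|\leq1$ and, since $\Delta b\geq0$,
\[
\Delta h=\Bigl(1-\frac1{(1+\beta)^2}\Bigr)\Delta b+\frac2{(1+\beta)^3}>0 .
\]

Given $x\in W$, let $y$ be the point of the segment from $o$ to $x$ with $d(y,x)=1$. Then $B_2(y)\subset\{b>R\}$, and $d(o,y)+d(y,\cdot)-r$ attains its minimum value $0$ at $x$. The Laplacian comparison with $\sigma(s)=B^{-1}\sinh(Bs)$ gives
\[
\Delta r(x)\leq\Delta d(y,\cdot)(x)\leq(m-1)B\coth B .
\]
As $\Delta\log r\leq\Delta r/r$, condition (iii) holds with $C=2+(m-1)B\coth B$, and Proposition \ref{prop-cutoff} applies.
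\end{proof}

\subsection{Cones with small first eigenvalue}

Let $\Omega$ be a smooth domain in a closed manifold $(\Sigma,g_\Sigma)$ of dimension $m-1$, and let $\lambda_1(\Omega)$ be its first Dirichlet eigenvalue. The following theorem is due to \cite[Section 5.3]{PPS}, where the first eigenfunction is also used. Here the critical case $\lambda_1(\Omega)=2m$ needs no separate treatment.

\begin{theorem}\label{th-cone}
Suppose that an $m$-dimensional manifold $M$ contains an open set isometric to $W=(1,+\infty)\times\Omega$ with the metric $dr^2+r^2g_\Sigma$. If $\lambda_1(\Omega)\leq2m$, then $M$ is $L^1$-Liouville.
\end{theorem}

\begin{proof}
Let $w>0$ be the first eigenfunction, normalized by $\max w=1$, and set $h=(r^2-1)w$. Condition (i) holds because $h$ extends continuously by zero to the points where $r=1$ or the second coordinate lies in $\partial\Omega$. From $\Delta=\partial_r^2+(m-1)r^{-1}\partial_r+r^{-2}\Delta_\Sigma$ we obtain
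\begin{gather*}
\Delta h=\bigl(2m-\lambda_1(\Omega)(1-r^{-2})\bigr)w\geq2m\,r^{-2}w>0,\\
2\langle\nabla h,\nabla\log r\rangle+h\,\Delta\log r=\bigl(4+(m-2)(1-r^{-2})\bigr)w\leq m+2 .
\end{gather*}
So Proposition \ref{prop-cutoff} applies.
\end{proof}

\section{Optimality of the constant and stochastic incompleteness}\label{sec-ex}

As in the two-ended examples of \cite{BPS,PPS}, we join a stochastically incomplete end to an end whose geometry we prescribe.

\begin{example}\label{ex}
Given $B\geq0$, let $p\geq0$ solve $p(p+1)=B^2$. Then $B\leq\sqrt m/(m-1)$ if and only if $(m-1)p\leq1$. Let $\mathbb T$ be a flat torus of dimension $m-1$ and let $c=1+\operatorname{diam}\mathbb T$. Endow $M_B=\rr\times\mathbb T$ with the complete metric $ds^2+f(s)^2g_{\mathbb T}$, where $f>0$ is smooth and
\[
f(s)=(1+s/c)^{-p}\quad\text{for }s\geq0,\qquad f(s)^{m-1}=e^{|s|^3}\quad\text{for }s\leq-1 .
\]
Write $A=f^{m-1}$, so that $\Delta v=(Av')'/A$ for functions of $s$ alone. We claim that $M_B$ satisfies \eqref{PPS} on a half space, that it is stochastically incomplete, and that it is $L^1$-Liouville if and only if $B\leq\sqrt m/(m-1)$.\smallskip

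\noindent\textbf{Curvature.} Consider the ray $\gamma(t)=(t,\theta_0)$. Since $s$ is $1$-Lipschitz, $M^+\subset\{s>0\}$. On this set the eigenvalues of the Ricci tensor are
\[
-(m-1)\frac{f''}f=-\frac{(m-1)p(p+1)}{(c+s)^2},\qquad
-\frac{f''}f-(m-2)\frac{f'^2}{f^2}=-\frac{p(p+1)+(m-2)p^2}{(c+s)^2},
\]
and both are at least $-(m-1)B^2/(c+s)^2$. Also $1+d(\gamma(0),x)\leq c+s$ there, so \eqref{PPS} holds.\smallskip

\noindent\textbf{The $L^1$-Liouville property.} If $B\leq\sqrt m/(m-1)$, Theorem \ref{th-half} applies. Suppose that $B>\sqrt m/(m-1)$. The function $v(s)=\int_{-\infty}^sA^{-1}$ is harmonic, so $u=\min\{v,v(0)\}$ is positive, nonconstant and superharmonic. For $s\geq0$ we have $uA=v(0)(1+s/c)^{-(m-1)p}$ with $(m-1)p>1$. For $s\leq-1$,
\[
uA=e^{|s|^3}\int_{|s|}^{\infty}e^{-y^3}\,dy\leq\frac1{3s^2}.
\]
Hence $u\in L^1(M_B)$.\smallskip

\noindent\textbf{Stochastic incompleteness.} By \cite{PRS-max}, on a stochastically complete manifold every $C^2$ function $z$ which is bounded above admits a sequence $x_k$ with $z(x_k)\to\sup z$ and $\Delta z(x_k)\leq1/k$. Let $0\leq\chi(s)\leq1$ be smooth, equal to $1$ for $s\leq-1$ and to $0$ for $s\geq0$, and set
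\[
z(s)=\int_s^0\frac1{A(\tau)}\int_\tau^0\chi(y)A(y)\,dy\,d\tau .
\]
Then $\Delta z=\chi$, and $z$ is bounded because $\int_0^xe^{y^3}dy\leq\int_0^xe^{x^2y}dy\leq x^{-2}e^{x^3}$ for $x>0$. The function $z$ is nonincreasing, and strictly decreasing for $s\leq-1$. Therefore $\sup z>z(-1)$ and $\Delta z=1$ on $\{z>z(-1)\}$, so no such sequence exists.
\end{example}

Thus, in every dimension, condition \eqref{PPS} on a half space implies the $L^1$-Liouville property exactly when $B\leq\sqrt m/(m-1)$, and for no value of $B$ does it imply stochastic completeness.

\begin{thebibliography}{99}

\bibitem{AS} A. Adriani, A.G. Setti, \textit{The $L^1$-Liouville property on graphs}. J. Fourier Anal. Appl. \textbf{29} (2023), Paper No. 44.

\bibitem{BPS} G.P. Bessa, S. Pigola, A.G. Setti, \textit{On the $L^1$-Liouville property of stochastically incomplete manifolds}. Potential Anal. \textbf{39} (2013), 313--324.

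\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, \textit{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}. J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem{GPR} D. Ganguly, Y. Pinchover, P. Roychowdhury, \textit{Stochastic completeness and $L^1$-Liouville property for second-order elliptic operators}. arXiv:2203.06493.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, \textit{Elliptic partial differential equations of second order}. Springer, Berlin, 2001.

\bibitem{Gr} A. Grigor'yan, \textit{Stochastically complete manifolds and summable harmonic functions}. Math. USSR-Izv. \textbf{33} (1989), 425--432.

\bibitem{GPS} A. Grigor'yan, L.F. Pessoa, A.G. Setti, \textit{$L^p$-parabolicity of Riemannian manifolds}. arXiv:2610.27302.

\bibitem{HI} E. Heintze, H.-C. Im Hof, \textit{Geometry of horospheres}. J. Differential Geom. \textbf{12} (1977), 481--491.

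\bibitem{MP} E. Mitidieri, S.I. Pohozaev, \textit{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}. Proc. Steklov Inst. Math. \textbf{234} (2001).

\bibitem{PPS} L.F. Pessoa, S. Pigola, A.G. Setti, \textit{Dirichlet parabolicity and $L^1$-Liouville property under localized geometric conditions}. J. Funct. Anal. \textbf{273} (2017), 652--693. arXiv:1607.06483.

\bibitem{PRS-max} S. Pigola, M. Rigoli, A.G. Setti, \textit{A remark on the maximum principle and stochastic completeness}. Proc. Amer. Math. Soc. \textbf{131} (2003), 1283--1288.

\bibitem{PRS} S. Pigola, M. Rigoli, A.G. Setti, \textit{Vanishing and finiteness results in geometric analysis}. Progress in Mathematics \textbf{266}, Birkh\"auser, Basel, 2008.

\bibitem{SY} R. Schoen, S.-T. Yau, \textit{Lectures on differential geometry}. International Press, Cambridge, MA, 1994.

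\bibitem{So} C. Sormani, \textit{Busemann functions on manifolds with lower bounds on Ricci curvature and minimal volume growth}. J. Differential Geom. \textbf{48} (1998), 557--585.

\bibitem{Yau} S.-T. Yau, \textit{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}. Indiana Univ. Math. J. \textbf{25} (1976), 659--670.

\end{thebibliography}
\end{document}
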